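\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Clop}{Clop}
\DeclareMathOperator{\Ult}{Ult}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\band}{\mathfrak B}
\newcommand{\rest}{{\restriction}}
\newcommand{\cat}{{}^\frown}
\renewcommand{\rho}{\varrho}

\title{\bf Ultrafilter selection and Corson compacta\\ at singular cardinals}
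\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the characterization of $\kappa$-Corson compacta by elementary submodels from regular cardinals to all uncountable cardinals. More generally, we determine when a compact space embeds into a cube with a separately prescribed bound on the support of each point. This gives a criterion for a continuous image to be $\kappa$-Corson. We then construct in ZFC, for every singular $\kappa$, a $\kappa$-Corson Boolean algebra of cardinality $\kappa$ with a subalgebra that is not $\kappa$-Corson. Thus $\kappa$-Corson compacta are closed under continuous images exactly when $\kappa$ is regular and uncountable. This answers a question of Bonnet, Kubi\'s and Todor\v cevi\'c.
\end{abstract}

\noindent{\footnotesize{\bf Mathematics Subject Classification.} {\bf Primary:} 54D30, 06E15. {\bf Secondary:} 54A25, 03E75.}

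\tableofcontents

\section{Introduction}

Let $\kappa$ be an uncountable cardinal. A Boolean algebra is \emph{$\kappa$-Corson} if it has a generating set that meets every ultrafilter in fewer than $\kappa$ elements. An algebra of cardinality $\kappa$ with no such generating set has the \emph{ultrafilter selection property} of Bonnet, Kubi\'s and Todor\v cevi\'c~\cite{BKT}. Does this property pass from a subalgebra to a larger algebra of the same cardinality? It does when $\kappa$ is regular. We shall see that it fails to do so at every singular cardinal.

The corresponding topological notion goes back to Kalenda~\cite{Ka1}. A compact space is \emph{$\kappa$-Corson} if it embeds into
$$\Sigma_\kappa(S)=\{x\in[0,1]^S: |\supp x|<\kappa\},\qquad \supp x=\{s\in S:x(s)\ne0\},$$
for some set $S$. An algebra is $\kappa$-Corson if and only if its Stone space is \cite[Section~2]{BKT}.

The main theorem of \cite{BKT} says that, for regular uncountable $\kappa$, the $\kappa$-Corson compacta are those with a certain Property $\band_\kappa$, formulated in terms of $\kappa$-stable elementary submodels of size $<\kappa$. The case $\kappa=\aleph_1$ is due to Bandlow~\cite{Ba}. One consequence is stability under continuous images, obtained earlier by Gul$'$ko~\cite{Gu} for $\aleph_1$ and by Bell and Marciszewski~\cite{BM} for successor cardinals. Marciszewski, Plebanek and Zakrzewski~\cite{MPZ} gave other proofs of this stability and a characterization by function spaces; see also~\cite{Za}. All these results assume regularity. The last question of \cite{BKT} asks whether the characterization, the stability under continuous images, and a theorem on the Lindel\"of number of $C_p(K)$ hold for singular cardinals.

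For singular $\kappa$ there are no $\kappa$-stable submodels of size $<\kappa$, so a different property is needed. We attach a regular cardinal to each point and require that the retractions induced by submodels do not increase it. We call such an assignment a \emph{Bandlow gauge}. Our results, all in ZFC, are as follows.
\begin{itemize}
\item Given uncountable cardinals $\kappa_x$, $x\in K$, a compact space $K$ has an embedding $h$ into a cube with $|\supp h(x)|<\kappa_x$ for all $x$ if and only if it has a Bandlow gauge with $\rho(x)\le\kappa_x$ for all $x$ (Theorem~\ref{main}). This characterizes $\kappa$-Corson compacta for every uncountable $\kappa$. The theorem of \cite{BKT} is the case of a constant gauge.
\item There is a necessary and sufficient condition for a continuous image of a $\kappa$-Corson compact space to be $\kappa$-Corson (Theorem~\ref{images}). It holds automatically when $\kappa$ is regular.
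\item For every singular $\kappa$, some $\kappa$-Corson compact space of weight $\kappa$ has a continuous image that is not $\kappa$-Corson (Theorem~\ref{counter}). The map can be at most two-to-one, or it can collapse a single closed set. The weight is the least possible.
\end{itemize}
By the last result, at a singular cardinal no property preserved by continuous images characterizes the class. Section~\ref{examples} shows that the monotonicity requirement on gauges cannot be dropped, and that the Lindel\"of theorem also fails at every singular cardinal.

Theorem~\ref{main} has precedents in the theory of Valdivia compacta, which correspond to the bound $\aleph_1$ on a dense set and no restriction elsewhere. Kubi\'s and Michalewski~\cite{KM} characterized these spaces by commutative retractional skeletons. Our condition (B1) is a version of Bandlow's condition; relativized to a dense set, it appears in the work of C\'uth~\cite{Cu}. Condition (B2) is akin to the invariance condition by which Correa, C\'uth and Somaglia~\cite[Theorem~D]{CCS} recognize commutativity; see also~\cite{CGR}. Here we must control all cardinals in a single embedding, and the sets of points with small bounds need not be dense, so the retractions are only partially defined.

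\section{Compact spaces with prescribed supports}

Compact spaces are Hausdorff and nonempty, and $C(K)$ is the set of continuous real functions on $K$. For $\F\subseteq C(K)$ and $x\in K$ let
$$\ord(x,\F)=|\{f\in\F:f(x)\ne0\}|.$$

A \emph{model} is an elementary submodel $M$ of $H(\theta)$, where $\theta$ is regular and large enough for all objects under discussion. When we write $K\in M$, we include the topology of $K$. In that case $x\sim_M y$ means that $f(x)=f(y)$ for all $f\in C(K)\cap M$. The quotient $K/M$ by this relation is compact Hausdorff. A function on $K$ is \emph{$M$-invariant} if it is constant on the classes of $\sim_M$.

Following \cite{BKT}, a model $M$ is \emph{$\lambda$-stable} if $\lambda\in M$ and $M\cap\lambda$ is an initial segment of $\lambda$. If moreover $\lambda$ is regular and uncountable and $|M|<\lambda$, we call $M$ a \emph{$\lambda$-model}. Then $\lambda$ is determined by $M$: it is the least ordinal that is an element but not a subset of $M$. We use two standard facts about a $\lambda$-stable model $M$, for regular uncountable $\lambda$.
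\begin{itemize}
\item[(S1)] If $A\in M$ and $|A|<\lambda$, then $A\subseteq M$.
\item[(S2)] Every subset of $M$ of size $<\lambda$ is contained in a $\lambda$-model $N\preceq M$.
\end{itemize}
For (S1), note that $M$ contains a bijection from $|A|$ onto $A$, and $|A|\subseteq M$. For (S2), take the union of a chain of submodels $N_n\preceq M$ of size $<\lambda$, with $\lambda\in N_0$ and $\sup(N_n\cap\lambda)\subseteq N_{n+1}$. In particular, (S2) applies to $M=H(\theta)$.

For regular uncountable $\kappa$, a compact space $K$ has \emph{Property $\band_\kappa$} if $\sim_M$ is one-to-one on $\cl(K\cap M)$ for every $\kappa$-model $M$ with $K\in M$. If $\kappa$ is singular, a $\kappa$-stable model includes a cofinal subset of $\kappa$, hence all of $\kappa$. The same definition would therefore be vacuous.

\subsection{A Bandlow characterization for all uncountable cardinals}

Let $\rho$ assign a regular uncountable cardinal to each point of a compact space $K$. Denote by $\rho^*$ the least regular cardinal that is greater than or equal to all values of $\rho$. Put
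$$K_\lambda=\{x\in K:\rho(x)\le\lambda\},\qquad K_M=\cl(K_\lambda\cap M)\quad\text{for a $\lambda$-model $M$}.$$

\begin{definition}
The function $\rho$ is a \emph{Bandlow gauge}, or simply a \emph{gauge}, if for all sufficiently large $\theta$, all regular uncountable $\lambda\le\rho^*$, and all $\lambda$-models $M\preceq H(\theta)$ with $K,\rho\in M$, the following hold.
\begin{itemize}
\item[(B1)] The relation $\sim_M$ is one-to-one on $K_M$.
\item[(B2)] If $x\in K_\lambda$, $y\in K_M$ and $x\sim_M y$, then $\rho(y)\le\rho(x)$.
\end{itemize}
\end{definition}

If $\rho$ is constant with value $\kappa$, then $K_\lambda=\emptyset$ for $\lambda<\kappa$, and (B2) is trivial. So this constant function is a gauge precisely when $K$ has Property $\band_\kappa$. Our main theorem is the following.

\begin{theorem}\label{main}
Let $K$ be a compact space, and let $\kappa_x$ be an uncountable cardinal for each $x\in K$. The following are equivalent.
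\begin{itemize}
\item[\rm(i)] There is an embedding $h\colon K\to[0,1]^S$ with $|\supp h(x)|<\kappa_x$ for all $x\in K$.
\item[\rm(ii)] There is a Bandlow gauge $\rho$ on $K$ with $\rho(x)\le\kappa_x$ for all $x\in K$.
\end{itemize}
In particular, for every uncountable $\kappa$, a compact space is $\kappa$-Corson if and only if it has a Bandlow gauge with all values $\le\kappa$.
\end{theorem}

We begin with a reflection argument.

\begin{lemma}\label{reflect}
Let $K,A\in M$, where $A\subseteq K$, and let $x\in\cl A$. Then $x\sim_M y$ for some $y\in\cl(A\cap M)$.
\end{lemma}

\begin{proof}
Given $f_1,\dots,f_n\in C(K)\cap M$ and $\varepsilon>0$, choose open intervals $J_i\ni f_i(x)$ with rational endpoints and length $<\varepsilon$. The set $A\cap\bigcap_i f_i^{-1}[J_i]$ is a nonempty element of $M$, so it has a point in $M$. Hence the closed sets
$$\{y\in\cl(A\cap M):|f(y)-f(x)|\le\varepsilon\},\qquad f\in C(K)\cap M,\ \varepsilon>0,$$
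have the finite intersection property. Take $y$ in their intersection.
\end{proof}

The next lemma gives (i)$\Rightarrow$(ii), on taking $\lambda_0=\aleph_1$. Taking $\lambda_0=\kappa$ for regular $\kappa$, it shows that $\kappa$-Corson compacta have Property $\band_\kappa$.

\begin{lemma}\label{support}
Let $h\colon K\to[0,1]^S$ be an embedding and let $\lambda_0$ be regular and uncountable. Then
$$\rho(x)=\max\{\lambda_0,\,|\supp h(x)|^+\}$$
is a gauge. Moreover, identify $K$ with $h[K]$, and let $M$ be any $\lambda$-model containing $K,\rho,h,S$. Then every point of $K_M$ has its support in $M$. For $x\in\cl(K_\lambda)$, the point $x\cdot\chi_{S\cap M}$ is the unique point of $K_M$ equivalent to $x$.
\end{lemma}

\begin{proof}
A model containing $K$ and $\rho$ contains, by elementarity, an embedding and a cardinal that define $\rho$ by the displayed formula. So we may assume that $h,S\in M$. By (S1), the points of $K_\lambda\cap M$ have their supports in $S\cap M$, and this passes to the closure $K_M$. The coordinate functions indexed by $S\cap M$ belong to $M$. Thus $y\in K_M$ and $x\sim_M y$ imply $y=x\cdot\chi_{S\cap M}$. This gives (B1) and (B2), and the last assertion follows from Lemma~\ref{reflect}.
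\end{proof}

For the converse we need three more lemmas. Fix a gauge $\rho$ on $K$ and a sufficiently large $\theta$. All models in the rest of this subsection contain $K$ and $\rho$.

\begin{lemma}\label{tight}
Let $\tau\le\rho^*$ be regular and uncountable, let $A\subseteq K_\tau$, and let $y\in K_\tau\cap\cl A$. Then $y\in\cl B$ for some $B\subseteq A$ with $|B|<\tau$.
\end{lemma}

\begin{proof}
Take a $\tau$-model $N$ with $A,y\in N$. Lemma~\ref{reflect} gives $y'\in\cl(A\cap N)$ with $y'\sim_N y$. Both points lie in $K_N$, so $y=y'$ by (B1). Let $B=A\cap N$.
\end{proof}

\begin{lemma}\label{large}
Conditions {\rm(B1)} and {\rm(B2)} also hold for $\lambda$-models $M$ with $\lambda>\rho^*$.
\end{lemma}

\begin{proof}
Put $\tau=\rho^*$. Then $\tau+1\subseteq M$ and $K_\lambda=K_\tau=K$. Let $y,y'\in K_M$. By Lemma~\ref{tight}, both points lie in the closure of a subset of $K\cap M$ of size $<\tau$. By (S2), there is a $\tau$-model $N\preceq M$ with $y,y'\in K_N$. Since $\sim_M$ implies $\sim_N$, both conditions for $M$ follow from those for $N$.
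\end{proof}

Consequently, for every $\lambda$-model $M$ and every $x\in K_\lambda$, there is a unique point $R_M(x)\in K_M$ with $R_M(x)\sim_M x$, and
\begin{equation}\label{mono}
\rho(R_M(x))\le\rho(x).
\end{equation}
Existence follows from Lemma~\ref{reflect}, since $K_\lambda\in M$.

Let $w$ be the maximum of $\aleph_0$ and the weight of $K$. Call a model $M$ \emph{admissible} if $|M|\le w$ and $|M|\subseteq M$. For such $M$, let $\lambda(M)$ be the least ordinal that is an element but not a subset of $M$. It exists because $w^+\in M$.

\begin{lemma}\label{chain}
Every admissible $M$ is a $\lambda(M)$-model. If $M$ is uncountable and $\eta=\cf|M|$, there is a continuous increasing chain $\{M_\alpha\}_{\alpha\le\eta}$ of admissible models such that $M_\eta=M$, $|M_\alpha|<|M|$ for $\alpha<\eta$, and
$$\eta\le\lambda(M_\alpha)\le\lambda(M_\beta)\qquad\text{for }\alpha\le\beta\le\eta.$$
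\end{lemma}

\begin{proof}
Put $\nu=|M|$ and $\lambda=\lambda(M)$. Then $\lambda>\nu$, and $M\cap\lambda$ is a proper initial segment of $\lambda$. If $\cf\lambda<\lambda$, then $\cf\lambda\subseteq M$, so $M\cap\lambda$ is cofinal in $\lambda$, which is impossible. Thus $\lambda$ is regular and $M$ is a $\lambda$-model.

Now let $\nu$ be uncountable. Write $M=\{a_\xi:\xi<\nu\}$ and fix Skolem functions for $M$.

Suppose that $\nu$ is regular. Let $\lambda'$ be the least ordinal $\ge\nu$ in $M$. For infinite $\xi<\nu$, let $N_\xi$ be the Skolem hull of $\{K,\rho,\lambda'\}\cup\xi\cup\{a_\zeta:\zeta<\xi\}$. It is admissible and has size $|\xi|$. For $\xi$ in a club we have $N_\xi\cap\nu=\xi$, and then $\lambda(N_\xi)=\lambda'$. Since $\nu\le\lambda'\le\lambda$, enumerating these models gives the chain.

Suppose that $\nu$ is singular. Choose a continuous increasing sequence of cardinals $\{\nu_\alpha\}_{\alpha<\eta}$ cofinal in $\nu$, with $\nu_0\ge\eta$. Let $M_\alpha$ be the Skolem hull of
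$$\{K,\rho\}\cup\{\nu_\beta:\beta<\eta\}\cup\nu_\alpha\cup\{a_\zeta:\zeta<\nu_\alpha\}.$$
Then $|M_\alpha|=\nu_\alpha$ and $\nu_\alpha+1\subseteq M_\alpha$, so $\lambda(M_\alpha)=\nu_\alpha^+<\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
It remains to prove (ii)$\Rightarrow$(i). We show, by induction on $|M|$, that for every admissible $M$:
\begin{itemize}
\item[$(*)$] there is a family $\F\subseteq C(K)$ of $M$-invariant functions that separates the classes of $\sim_M$ and satisfies $\ord(x,\F)<\rho(x)$ for all $x\in K$.
\end{itemize}
This suffices. Indeed, some admissible $M$ of size $w$ includes a point-separating subset of $C(K)$, and then $\sim_M$ is equality. The positive and negative parts of the members of $\F$, rescaled to take values in $[0,1]$, are the coordinates of the required embedding.

If $M$ is countable, take $\F=C(K)\cap M$. Otherwise take the chain $\{M_\alpha\}_{\alpha\le\eta}$ of Lemma~\ref{chain}, and write
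$$\lambda_\alpha=\lambda(M_\alpha),\qquad X_\alpha=K_{M_\alpha},\qquad R_\alpha=R_{M_\alpha}.$$
The closed sets $X_\alpha$ increase with $\alpha$. For $\alpha<\eta$, let $\F_\alpha$ satisfy $(*)$ for $M_\alpha$.

By (B1), the quotient map $K\to K/M_\alpha$ embeds $X_\alpha$. By Tietze's theorem, for each $f\in\F_{\alpha+1}$ there is an $M_\alpha$-invariant function $e_\alpha f\in C(K)$ that agrees with $f$ on $X_\alpha$. If $f$ vanishes on $X_\alpha$, we choose $e_\alpha f=0$. Define
$$\G_\alpha=\{f-e_\alpha f:f\in\F_{\alpha+1}\},\qquad \F=\F_0\cup\bigcup_{\alpha<\eta}\G_\alpha.$$
The members of $\G_\alpha$ are $M_{\alpha+1}$-invariant and vanish on $X_\alpha$.

The family $\F$ separates the classes of $\sim_M$. To see this, let $x\not\sim_M x'$, and take the least $\beta$ with $x\not\sim_{M_\beta}x'$. By continuity of the chain, $\beta=0$ or $\beta=\alpha+1$. In the first case use $\F_0$. In the second, some $f\in\F_{\alpha+1}$ separates $x$ from $x'$ while $e_\alpha f$ does not, so $f-e_\alpha f$ separates them.

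\begin{claim}\label{step}
For all $x\in K$ and $\alpha<\eta$ we have $\ord(x,\G_\alpha)<\rho(x)$.
\end{claim}

\begin{proof}
Since $\ord(x,\F_{\alpha+1})<\rho(x)$, it is enough to show that $e_\alpha f(x)\ne0$ for fewer than $\rho(x)$ functions $f\in\F_{\alpha+1}$.

If $\rho(x)\le\lambda_\alpha$, put $y=R_\alpha(x)$. Then $e_\alpha f(x)=e_\alpha f(y)=f(y)$, and by \eqref{mono},
$$\ord(y,\F_{\alpha+1})<\rho(y)\le\rho(x).$$

Suppose that $\rho(x)>\lambda_\alpha$. If $e_\alpha f\ne0$, then $f$ is nonzero at some point of $K_{\lambda_\alpha}\cap M_\alpha$. There are fewer than $\lambda_\alpha$ such points, and each has order $<\lambda_\alpha$ in $\F_{\alpha+1}$. So at most $\lambda_\alpha$ functions $f$ have $e_\alpha f\ne0$.
\end{proof}

\begin{claim}\label{jumps}
For every $x\in K$, there are fewer than $\rho(x)$ ordinals $\alpha<\eta$ with $\ord(x,\G_\alpha)>0$.
\end{claim}

\begin{proof}
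Put $\tau=\rho(x)$. We may assume that $\tau\le\eta$. Then $y_\alpha=R_\alpha(x)$ is defined for every $\alpha\le\eta$, and $y_\alpha\in K_\tau$ by \eqref{mono}. If $y_{\alpha+1}=y_\alpha$, then $g(x)=g(y_{\alpha+1})=g(y_\alpha)=0$ for all $g\in\G_\alpha$. It therefore suffices to show that
$$J=\{\alpha<\eta:y_{\alpha+1}\ne y_\alpha\}$$
has size $<\tau$.

Suppose not, and let $\delta\le\eta$ be the supremum of the first $\tau$ elements of $J$. Then $\cf\delta=\tau$. Let $z$ be a cluster point of the net $\{y_\alpha\}_{\alpha<\delta}$. It lies in $X_\delta$. Every $f\in C(K)\cap M_\delta$ belongs to some $M_\beta$ with $\beta<\delta$, and then $f(y_\alpha)=f(x)$ for $\alpha\ge\beta$. Hence $z\sim_{M_\delta}x$, and so $z=y_\delta$.

By Lemma~\ref{tight}, there is $\beta<\delta$ with
$$y_\delta\in\cl\{y_\alpha:\alpha\le\beta\}\subseteq X_\beta.$$
For $\beta\le\alpha\le\delta$ we now have $y_\delta\in X_\alpha$ and $y_\delta\sim_{M_\alpha}x$, so $y_\alpha=y_\delta$. This is a contradiction, since $J\cap\delta$ is cofinal in $\delta$.
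\end{proof}

As $\rho(x)$ is regular, the two claims give $\ord(x,\F)<\rho(x)$. This proves $(*)$ and the theorem.
\end{proof}

\subsection{Continuous images}

Given a map $f\colon K\to L$, let $E_f=\{(u,v)\in K^2:f(u)=f(v)\}$. The following criterion is modelled on Kalenda's criterion for continuous images of Valdivia compacta \cite[Chapter~3]{Ka2}.

\begin{theorem}\label{images}
Let $\kappa$ be uncountable, let $K$ be a $\kappa$-Corson compact space, and let $f$ be a continuous map of $K$ onto a compact space $L$. The following are equivalent.
\begin{itemize}
\item[\rm(i)] The space $L$ is $\kappa$-Corson.
\item[\rm(ii)] For some embedding $K\subseteq\Sigma_\kappa(S)$ and some regular uncountable $\lambda_0\le\kappa$, the sets $D_\lambda=K\cap\Sigma_\lambda(S)$ satisfy
$$E_f\cap(\cl D_\lambda)^2\subseteq\cl\bigl(E_f\cap D_\lambda^2\bigr)\qquad\text{for all regular }\lambda\ge\lambda_0.$$
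\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $K\subseteq\Sigma_\kappa(S_0)$ and $L\subseteq\Sigma_\kappa(S_1)$, with $S_0\cap S_1=\emptyset$. Embed $K$ into $\Sigma_\kappa(S)$, where $S=S_0\cup S_1$, by $u\mapsto(u,f(u))$. Then $E_f$ is the relation of agreeing on $S_1$. Take $\lambda_0=\aleph_1$ and the gauge of Lemma~\ref{support}, so that $K_\lambda=D_\lambda$.

Let $(u,v)\in E_f\cap(\cl D_\lambda)^2$, and let $T\subseteq S$ be finite. Choose a $\lambda$-model $M\supseteq T$ containing the embedding and the gauge. By Lemma~\ref{support}, the points $u\cdot\chi_{S\cap M}$ and $v\cdot\chi_{S\cap M}$ lie in $K$. They form a pair in $E_f\cap D_\lambda^2$ that agrees with $(u,v)$ on $T$.

(ii)$\Rightarrow$(i). Define
$$\rho(u)=\max\{\lambda_0,|\supp u|^+\},\qquad \sigma(y)=\min\{\rho(u):f(u)=y\}.$$
All values of $\sigma$ are $\le\kappa$. By Theorem~\ref{main}, it is enough to show that $\sigma$ is a gauge on $L$. Let $M$ be a $\lambda$-model containing $L$ and $\sigma$. By elementarity, we may assume that $K,S,f,\lambda_0\in M$. If $\lambda<\lambda_0$, then $L_\lambda=\emptyset$ and there is nothing to check. Otherwise $K_\lambda=D_\lambda$ and $L_\lambda=f[D_\lambda]$, and elementarity gives $L_M=f[K_M]$.

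To check (B1), let $u,v\in K_M$ and $f(u)\sim_M f(v)$. Let $U\ni u$ and $V\ni v$ be basic open sets of the cube, given by rational intervals on finitely many coordinates from $M$. Shrinking the intervals, we find closed sets $P,Q\in M$ with
$$u\in P\subseteq U\cap\cl D_\lambda,\qquad v\in Q\subseteq V\cap\cl D_\lambda.$$
The sets $f[P]$ and $f[Q]$ intersect, since otherwise a function in $C(L)\cap M$ would separate them. Thus $U\times V$ meets $E_f\cap(\cl D_\lambda)^2$. By (ii) it meets $E_f\cap D_\lambda^2$, and by elementarity it meets $E_f\cap K_M^2$. The points of $K_M$ have their supports in $M$, so the traces of these sets $U\times V$ form a base at $(u,v)$ in $K_M^2$. Since $E_f$ is closed, $f(u)=f(v)$.

To check (B2), let $x\in L_\lambda$, and write $x=f(u)$ with $\rho(u)=\sigma(x)$. Put $v=u\cdot\chi_{S\cap M}\in K_M$. Then $f(v)\sim_M x$, because $g\circ f\in M$ for every $g\in C(L)\cap M$. By (B1), $f(v)$ is the only point of $L_M$ equivalent to $x$. Finally, $\sigma(f(v))\le\rho(v)\le\rho(u)=\sigma(x)$.
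\end{proof}

\begin{corollary}\label{bounded}
Let $K\subseteq\Sigma_\kappa(S)$ and $L$ be compact, and let $f\colon K\to L$ be a continuous surjection. Suppose that there is a regular uncountable $\lambda_0\le\kappa$ such that every fiber of $f$ with more than one point is contained in $\Sigma_{\lambda_0}(S)$. Then $L$ is $\kappa$-Corson.
\end{corollary}

\begin{proof}
Every pair in $E_f$ lies on the diagonal or in $D_{\lambda_0}^2$, so condition (ii) holds.
\end{proof}

For regular $\kappa$ we may take $\lambda_0=\kappa$, which recovers the stability theorem of \cite{BKT}.

\section{Subalgebras of $\kappa$-Corson Boolean algebras}

For singular $\kappa$, the hypothesis on the fibers in Corollary~\ref{bounded} cannot be removed, even when they have at most two points.

\begin{theorem}\label{counter}
Let $\kappa$ be a singular cardinal and let $\mu=\cf\kappa$. There are a $\kappa$-Corson Boolean algebra $\B$ of cardinality $\kappa$ and subalgebras $\A_0\subseteq\A_1\subseteq\B$ with the following properties.
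\begin{itemize}
\item[\rm(1)] No Boolean algebra $\A$ with $\A_0\subseteq\A\subseteq\A_1$ is $\kappa$-Corson.
\item[\rm(2)] The restriction map $\Ult(\B)\to\Ult(\A_1)$ is at most two-to-one.
\item[\rm(3)] The space $\Ult(\A_0)$ is obtained from $\Ult(\B)$ by collapsing to a point a copy of the one-point compactification of the discrete space of size $\mu^+$.
\end{itemize}
\end{theorem}

The space $\Ult(\B)$ will contain many Cantor cubes. In each cube we identify a point of full support with a point of finite support. Such identifications are the usual way to destroy Valdivia compactness; see \cite{Va,Ka1}. They force some finitely supported point of each cube to belong to many generators. We then combine these points, from cubes of unbounded size, into a single ultrafilter. The space must allow this combination without containing a point of support $\kappa$, and a coloring of pairs arranges that.

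\subsection{A coloring}

We use Todor\v cevi\'c's function $\rho_2$, the number of steps in a walk on ordinals. The following lemma is a form of its known unboundedness property; compare \cite[Theorem~6.3.6]{To} and \cite{LR}. We include a proof.

\begin{lemma}\label{walk}
Let $\mu$ be an infinite regular cardinal. There is $c\colon[\mu^+]^2\to\omega$ such that, for every unbounded $X\subseteq\mu^+$ and every $n<\omega$, some $\gamma<\mu^+$ has the following property:
\begin{quote}
for every $\delta<\mu^+$ there is $\beta\in X\setminus\delta$ with $c(\alpha,\beta)\ge n$ whenever $\gamma<\alpha<\delta$.
\end{quote}
\end{lemma}

\begin{proof}
Let $C_{\beta+1}=\{\beta\}$. For limit $\beta<\mu^+$, let $C_\beta$ be a club in $\beta$ of order type $\cf\beta\le\mu$. Put $c(\beta,\beta)=0$ and
$$c(\alpha,\beta)=c(\alpha,\min(C_\beta\setminus\alpha))+1\qquad\text{for }\alpha<\beta.$$
We first observe that if $\cf\delta=\mu$ and $\delta\le\beta$, then
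\begin{equation}\label{increase}
c(\alpha,\beta)>c(\delta,\beta)\qquad\text{for all sufficiently large }\alpha<\delta.
\end{equation}
This is clear for $\beta=\delta$. For $\beta>\delta$, the set $C_\beta\cap\delta$ has order type $<\mu$, so it is bounded in $\delta$. Hence $\min(C_\beta\setminus\alpha)=\min(C_\beta\setminus\delta)$ for all large $\alpha<\delta$, and \eqref{increase} follows by induction on $\beta$.

Fix $X$. We prove the lemma by induction on $n$, the case $n=0$ being trivial. Let $\gamma$ work for $n$. For each $\delta>\gamma$ of cofinality $\mu$, apply this to $\delta+1$ to obtain $\beta_\delta\in X$ above $\delta$ with $c(\delta,\beta_\delta)\ge n$. By \eqref{increase}, there is $g(\delta)<\delta$ such that $c(\alpha,\beta_\delta)\ge n+1$ for $g(\delta)<\alpha<\delta$. By Fodor's lemma, $g$ is constant on an unbounded set. Its value there works for $n+1$.
\end{proof}

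\subsection{The construction}

Let $\kappa$ and $\mu$ be as in Theorem~\ref{counter}, and let $c$ be as in Lemma~\ref{walk}. Fix an increasing sequence $\{\kappa_j\}_{j<\mu}$ of regular uncountable cardinals cofinal in $\kappa$, and pairwise disjoint sets $I_j$ with $|I_j|=\kappa_j$. Put
$$S=\mu^+\times\bigcup_{j<\mu}I_j,\qquad B_{\alpha,j}=\{\alpha\}\times I_j\quad(\alpha<\mu^+,\ j<\mu).$$
Since $\kappa$ is a limit cardinal above $\mu$, we have $\mu^+<\kappa$ and $|S|=\kappa$. Identify the subsets of $S$ with the points of $2^S$. For $x\subseteq S$ write $x_\alpha=\{i:(\alpha,i)\in x\}$. Let $K$ consist of all $x\subseteq S$ such that
\begin{itemize}
\item[(a)] each section $x_\alpha$ is contained in one of the sets $I_j$;
\item[(b)] if $\alpha<\beta$ and $x_\alpha\ne\emptyset$, then $|x_\beta|\le c(\alpha,\beta)$.
\end{itemize}
A set belongs to $K$ if and only if all its finite subsets do. Thus $K$ is compact and closed under subsets. It contains all the sets $B_{\alpha,j}$.

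By (b), a member $x$ of $K$ has at most one infinite section. By (a), it follows that $|x|\le\kappa_j+\mu^+<\kappa$ for some $j$. Hence $\B=\Clop(K)$ is a $\kappa$-Corson algebra of cardinality $\kappa$, as witnessed by the generators $\{x\in K:s\in x\}$, $s\in S$.

Choose a one-element set $b_{\alpha,j}\subseteq B_{\alpha,j}$ for every $\alpha$ and $j$, and let
$$A=\{\emptyset\}\cup\{B_{\alpha,j},\,b_{\alpha,j}:\alpha<\mu^+,\ j<\mu\}\subseteq K.$$
Each element of $S$ lies in at most two members of $A$. So $A$ is closed, and it is the one-point compactification of a discrete space of size $\mu^+$. Define
\begin{align*}
\A_0&=\{U\in\B:A\subseteq U\text{ or }A\cap U=\emptyset\},\\
\A_1&=\{U\in\B:B_{\alpha,j}\in U\iff b_{\alpha,j}\in U\text{ for all }\alpha,j\}.
\end{align*}

\begin{proof}[Proof of Theorem~\ref{counter}]
The algebra $\A_0$ separates any two points of $K$ that are not both in $A$. This gives (3). If $b_{\alpha,j}=\{s\}$, then $\{x\in K:s\in x\}$ meets $A$ exactly in $\{B_{\alpha,j},b_{\alpha,j}\}$, and so it belongs to $\A_1$. Therefore these pairs are the only ones that $\A_1$ does not separate. This gives (2).

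To prove (1), let $G$ generate an algebra $\A$ with $\A_0\subseteq\A\subseteq\A_1$. We find a point of $K$ that belongs to $\kappa$ members of $G$. For each $U\in G$, fix a finite set $t(U)\subseteq S$ such that, for all $x\in K$,
$$x\in U\iff x\cap t(U)\in U.$$

\begin{claim}
For all $\alpha$ and $j$, some finite set $p_{\alpha,j}\subseteq B_{\alpha,j}$ belongs to at least $\kappa_j$ members of $G$.
\end{claim}

\begin{proof}
Write $B=B_{\alpha,j}$ and $b=b_{\alpha,j}$, and suppose that every finite subset of $B$ belongs to fewer than $\kappa_j$ members of $G$. Start with a two-element subset of $B$ that includes $b$, and close off in $\omega$ steps. Since $\kappa_j$ is regular and uncountable, we obtain a set $y$ with $b\subseteq y\subseteq B$ and $2\le|y|<\kappa_j$ such that
\begin{equation}\label{closed}
t(U)\cap B\subseteq y\quad\text{whenever $U\in G$ and some finite subset of $y$ belongs to $U$.}
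\end{equation}
Let $U\in G$. If $y\in U$, then $y\cap t(U)\in U$. If $B\in U$, then $b\in U$, because $U\in\A_1$. In either case \eqref{closed} gives $y\cap t(U)=B\cap t(U)$, so both $y$ and $B$ belong to $U$. Thus $G$ does not separate $y$ from $B$. But $y\notin A$, so $\A_0$ separates them. This is a contradiction.
\end{proof}

By the $\Delta$-system lemma, there are a family $G_{\alpha,j}\subseteq G$ of size $\kappa_j$ and a finite set $r_{\alpha,j}\subseteq S$ such that $p_{\alpha,j}\in U$ for all $U\in G_{\alpha,j}$, and
$$t(U)\cap t(U')=r_{\alpha,j}\qquad\text{for distinct }U,U'\in G_{\alpha,j}.$$
Let $a_{\alpha,j}\subseteq\mu^+$ be the finite set consisting of $\alpha$ and the first coordinates of the elements of $r_{\alpha,j}$.

\begin{claim}
There is an increasing sequence $\{\beta_j\}_{j<\mu}$ in $\mu^+$ such that, for $i<j<\mu$,
$$c(\beta_i,\beta_j)\ge|p_{\beta_j,j}|,\qquad \beta_i\notin a_{\beta_j,j},\qquad \beta_j\notin a_{\beta_i,i}.$$
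\end{claim}

\begin{proof}
For each $j$, choose an unbounded $X_j\subseteq\mu^+$, a number $n_j<\omega$ and a finite set $a_j$ such that $|p_{\alpha,j}|=n_j$ for $\alpha\in X_j$, and $a_{\alpha,j}\cap a_{\alpha',j}=a_j$ for distinct $\alpha,\alpha'\in X_j$. Take $\gamma<\mu^+$ above all elements of all the sets $a_j$, and so large that it works in Lemma~\ref{walk} for all the pairs $(X_j,n_j)$.

Suppose that $\beta_i>\gamma$ has been chosen for each $i<j$. No $\beta_i$ lies in $a_j$, so each lies in $a_{\alpha,j}$ for at most one $\alpha\in X_j$. Choose $\delta<\mu^+$ above all these exceptional $\alpha$, above $\gamma$, and above all elements of the sets $a_{\beta_i,i}$, $i<j$. In particular, $\gamma<\beta_i<\delta$ for $i<j$. Lemma~\ref{walk} gives $\beta_j\in X_j\setminus\delta$ with $c(\beta_i,\beta_j)\ge n_j$ for all $i<j$. The other two requirements follow from the choice of $\delta$.
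\end{proof}

Put $x=\bigcup_{j<\mu}p_{\beta_j,j}$. This set satisfies (a) and (b), so $x\in K$, and $|x|\le\mu$. Fix $j$ with $\kappa_j>\mu$, and write $p=p_{\beta_j,j}$ and $r=r_{\beta_j,j}$. Since $a_{\beta_j,j}$ contains no $\beta_i$ with $i\ne j$, we have $x\cap r=p\cap r$. The sets $t(U)\setminus r$, for $U\in G_{\beta_j,j}$, are pairwise disjoint, so all but at most $\mu$ of them miss $x$. For each such $U$ we have $x\cap t(U)=p\cap t(U)$, and hence $x\in U$.

Thus $x$ belongs to at least $\kappa_j$ members of $G$ for all large $j$. The ultrafilter $\{U\in\A:x\in U\}$ therefore contains $\kappa$ members of $G$.
\end{proof}

\begin{corollary}
Let $\kappa$ be an infinite cardinal. The class of $\kappa$-Corson compacta is closed under continuous images if and only if $\kappa$ is regular and uncountable. For uncountable $\kappa$, regularity is also equivalent to the statement that every subalgebra of a $\kappa$-Corson algebra of cardinality $\kappa$ is $\kappa$-Corson.
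\end{corollary}

\begin{proof}
For uncountable $\kappa$, combine Corollary~\ref{bounded} and Theorem~\ref{counter}. For $\kappa=\aleph_0$, the Hilbert cube is a continuous image of $[0,1]$, and it does not embed into any $\Sigma_{\aleph_0}(S)$ \cite[Section~3]{MPZ}.
\end{proof}

Theorem~\ref{counter} is sharp in two respects. Every compact space of weight $<\kappa$ is $\kappa$-Corson, so there is no smaller example. Also, every continuous image of a $\kappa$-Corson compact space is $\kappa^+$-Corson, by the regular case.

\section{Trees and ordinals}\label{examples}

Throughout this section $\kappa$ is singular.

\subsection{The binary tree of height $\kappa$}

One might hope to characterize $\kappa$-Corson compacta by imposing (B1) separately at each regular cardinal. We show that this is not enough. We need the following known fact; compare the results on interval algebras in \cite[Section~4]{BKT}. It has a short proof from the lemmas above.

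\begin{lemma}\label{ordinal}
Let $\nu$ be regular and uncountable. The space $Y=\nu^++1$ has no embedding into a cube under which all isolated points have supports of size $<\nu$.
\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{support} gives a gauge $\rho$ on $Y$ with value $\nu$ at all isolated points. Taking the union of a chain of length $\nu$, we find a $\nu^+$-model $M$ containing $Y$ and $\rho$ such that $\delta=M\cap\nu^+$ has cofinality $\nu$. Then $\delta\in Y_M$. Every function in $C(Y)\cap M$ is constant above some ordinal less than $\delta$, so $\delta+1\sim_M\delta$. By \eqref{mono}, $\rho(\delta)\le\nu$. Lemma~\ref{tight} now puts $\delta$ in the closure of fewer than $\nu$ successor ordinals below $\delta$, which is impossible.
\end{proof}

Let $T$ be the set of all binary sequences of length $\le\kappa$, and write $\ell(x)$ for the length of $x$. For $t$ of successor length let $V_t=\{x\in T:t\subseteq x\}$. These sets and their complements generate a compact zero-dimensional topology on $T$: it is the space of paths in the tree of sequences of successor length. Put
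$$\rho(x)=\max\{\aleph_1,(\cf\ell(x))^+\}.$$
All values of $\rho$ are less than $\kappa$.

\begin{proposition}
The function $\rho$ satisfies {\rm(B1)} for every $\lambda$-model containing $T$ and $\rho$, whatever $\lambda$ is. Nevertheless, $T$ is not $\kappa$-Corson.
\end{proposition}

\begin{proof}
Let $M$ be such a $\lambda$-model. We show that every $x\in T_M$ is the union of its initial segments of successor length that belong to $M$. This implies (B1), since $\chi_{V_t}\in M$ for each such segment $t$.

Let $x'$ be this union and let $\delta=\ell(x')$. Suppose that $x'\ne x$. Then $t=x\rest(\delta+1)\notin M$, and so $x'\notin M$. The point $x$ lies in the closure of $W=V_t\cap T_\lambda\cap M$. In particular, $W\neq\emptyset$. Let $\beta$ be the least ordinal $\ge\delta$ in $M$. For $s\in W$ we have $\ell(s)\ge\beta$, and $s\rest\beta$ is an element of $M$ that extends $x'$. Hence $\beta>\delta$. Since $M\cap\beta\subseteq\delta$, fact (S1) gives $\cf\beta\ge\lambda$. Thus $\ell(s)>\beta$ for all $s\in W$.

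The sequences $s\rest\beta$, for $s\in W$, agree on $M\cap\beta$. By elementarity they all equal a single $u\in M$. So $W\subseteq V_{u\cat0}\cup V_{u\cat1}$, and $x$ extends $u\cat0$ or $u\cat1$. Both belong to $M$, which contradicts the definition of $x'$.

Now let $G$ generate $\Clop(T)$. We claim that for every $t\in T$ of length $<\kappa$ and every regular uncountable $\nu<\kappa$, there is $s\supseteq t$ of successor length such that $V_s$ is contained in at least $\nu$ members of $G$.

Suppose not. For $\alpha\le\nu^+$, let $x_\alpha$ be $t$ followed by $\alpha$ zeros. If $\alpha$ is a limit ordinal, every neighborhood of $x_\alpha$ contains $V_{x_\gamma\cat1}$ for all large $\gamma<\alpha$, as one checks on subbasic sets. Hence $x_\alpha$ belongs to fewer than $\nu$ members of $G$ whenever $\cf\alpha=\omega$. The subspace $\{x_\alpha:\alpha\le\nu^+\text{ is a limit ordinal}\}$ is homeomorphic to $\nu^++1$, and its isolated points have $\cf\alpha=\omega$. Its embedding into $2^G$ contradicts Lemma~\ref{ordinal}. This proves the claim.

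Apply the claim recursively along a sequence of regular uncountable cardinals $\{\kappa_j\}_{j<\cf\kappa}$ cofinal in $\kappa$. At each stage the union of the earlier sequences has length $<\kappa$. We obtain an increasing chain of sequences $s_j$ such that $V_{s_j}$ is contained in at least $\kappa_j$ members of $G$. Their union is a point of $T$ that belongs to at least $\kappa$ members of $G$.
\end{proof}

\subsection{The pointwise topology}

A space is \emph{$\kappa$-Lindel\"of} if every open cover has a subcover of size $<\kappa$. It is shown in \cite{BKT} that, for regular uncountable $\kappa$, the space $C_p(K)$ of continuous functions with the pointwise topology is $\kappa$-Lindel\"of whenever $K$ is $\kappa$-Corson. The failure of this for singular $\kappa$ follows readily from other observations in that paper. We record it to complete the answer to their question.

\begin{proposition}
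The space $\kappa+1$ is $\kappa$-Corson, but $C_p(\kappa+1)$ is not $\kappa$-Lindel\"of.
\end{proposition}

\begin{proof}
By \cite[Section~4]{BKT}, the interval algebra over an uncountable cardinal $\kappa$ is $\kappa$-Corson exactly when $\kappa$ is singular. Its Stone space is $\kappa+1$.

The functions $\chi_{(\alpha,\kappa]}$, $\alpha<\kappa$, are exactly the continuous nondecreasing functions $f\colon\kappa+1\to\{0,1\}$ with $f(0)=0$ and $f(\kappa)=1$. They therefore form a closed subset of $C_p(\kappa+1)$. The values at $\alpha$ and $\alpha+1$ isolate $\chi_{(\alpha,\kappa]}$ in this set. So it is closed, discrete and of size $\kappa$.
\end{proof}

\section{Concluding remarks and open questions}

None of the three results named in the last question of \cite{BKT} holds, as stated there, at any singular cardinal. Theorems~\ref{main} and~\ref{images} replace the first two for all uncountable cardinals. At a singular cardinal the characterization involves the choice of a gauge, much as the known characterizations of Valdivia compacta involve the choice of a dense set or a skeleton. We do not know whether there is a useful characterization without such a choice.

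Theorem~\ref{counter} places two further classes on either side of the $\kappa$-Corson compacta, and both are different from it.

\begin{question}
Let $\kappa$ be singular. Which compact spaces have the property that all their continuous images are $\kappa$-Corson?
\end{question}

\begin{question}
Let $\kappa$ be singular. Is there a characterization by elementary submodels of the continuous images of $\kappa$-Corson compacta?
\end{question}

\end{document}
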